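\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hel}{\mathrm{Hellinger}}
\newcommand{\Kul}{\mathrm{Kullback}}
\newcommand{\Was}{\mathrm{Wasserstein}}
\newcommand{\Pn}{P_n^\beta}
\newcommand{\Db}{\overline{D}_n}
\title{Cutoff by scaling for Dyson Ornstein Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give an elementary proof of the theorem of Boursier, Chafa\"i, and
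  Labb\'e on the cutoff of the Dyson--Ornstein--Uhlenbeck process. It uses
  reversibility, Brownian scaling, and the fact that two solutions driven by
  the same noise do not move apart. It needs no functional inequality, no
  regularity theory for the semigroup, and no coalescing coupling. The idea is
  that, after scaling, a pointwise initial condition is a limit of exponential
  tilts of the equilibrium, and that the dynamics flattens these tilts at the
  rate needed to pass to the limit. The argument also gives cutoff in relative
  entropy and in $\chi^2$, with a bounded window, for every $\beta\geq1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A sequence of ergodic Markov processes has a \emph{cutoff} at time $c_n$ when
its distance to equilibrium, maximized over a given set of starting points, is
asymptotically as large as possible at time $(1-\varepsilon)c_n$ and
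negligible at time $(1+\varepsilon)c_n$. The notion comes from the work of
Aldous and Diaconis on card shuffling, see \cite{Diaconis}, and was studied
for diffusions by Saloff-Coste \cite{SaloffCoste}.

Boursier, Chafa\"i, and Labb\'e \cite{BCL} proved that the
Dyson--Ornstein--Uhlenbeck (DOU) process has a cutoff at a time which does not
depend on the strength $\beta$ of the interaction. The hard part is the upper
bound in total variation, because the initial law is a Dirac mass and has no
density. They smooth this mass, apply a logarithmic Sobolev inequality to the
smoothed process, and build a coupling under which it merges with the original
one.

The shortest route that we know in the literature is due to Chafa\"i and Fathi
\cite{CF}. It is written for $\mathcal{C}^2$ convex potentials on the whole
space, with the indication that it adapts to the singular DOU case. It starts
from the decay of the Wasserstein distance and converts it into an entropy
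bound by a parabolic regularization inequality, see \cite{BGL}. Curvature and
regularization are also the tools of Chan-Ashing \cite{CA1,CA2} for the
Laguerre and Jacobi analogues. The general theorems of Salez \cite{Salez} and
of Pedrotti and Salez \cite{PS1,PS2} bound the mixing window of curved
diffusions, without locating the critical time.

We show that for the DOU process no regularization theorem is needed: scale
invariance does the same job.

\subsection{Distances}

For probability measures $\mu$ and $\nu=p\mu$ on $\R^n$, we set
\begin{align*}
  \|\nu-\mu\|_{\TV}&=\frac12\int|p-1|\,\dd\mu,&
  \Hel^2(\nu,\mu)&=1-\int\sqrt p\,\dd\mu,\\
  \Kul(\nu\mid\mu)&=\int\log p\,\dd\nu,&
  \chi^2(\nu\mid\mu)&=\int p\,\dd\nu-1.
\end{align*}
They are ordered by the following classical chain, see Appendix
\ref{ap:dist}:
\begin{equation}\label{eq:chain}
  -\log(1-\TV^2)\leq-2\log(1-\Hel^2)\leq\Kul\leq\log(1+\chi^2).
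\end{equation}
We also use $\Was(\nu,\mu)$, the infimum of $\E[|X-Y|^2]^{1/2}$ over
$X\sim\nu$ and $Y\sim\mu$, where $|\cdot|$ is the Euclidean norm. The symbol
$\dist$ stands for any of these five quantities. Its largest value, written
$\max$, is $1$ for $\TV$ and $\Hel$, and $+\infty$ for the other three.

\subsection{The Dyson--Ornstein--Uhlenbeck process}

Throughout, $\beta$ is fixed, and $\beta=0$ or $\beta\geq1$. For $\beta\geq1$,
let
\[
  D_n=\{x\in\R^n:x_1<\cdots<x_n\},\quad
  F_i(x)=\frac\beta n\sum_{j\neq i}\frac1{x_i-x_j},\quad
  w(x)=\mathbf{1}_{D_n}(x)\prod_{i<j}|x_i-x_j|^\beta .
\]
For $\beta=0$, let $D_n=\R^n$, $F=0$, and $w=1$. The DOU process $X^x$ started
from $x\in\Db$, which goes back to Dyson \cite{Dyson}, solves
\begin{equation}\label{eq:DOU}
  X^x_0=x,\qquad
  \dd X^x_t=\sqrt{\frac2n}\,\dd B_t-X^x_t\,\dd t+F(X^x_t)\,\dd t .
\end{equation}
Its unconfined version is the Dyson Brownian motion
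\begin{equation}\label{eq:DBM}
  Z^z_0=z,\qquad
  \dd Z^z_u=\frac1{\sqrt n}\,\dd W_u+\frac12F(Z^z_u)\,\dd u .
\end{equation}
Here $B$ and $W$ are standard Brownian motions in $\R^n$. The equilibrium of
\eqref{eq:DOU} is the probability measure
\begin{equation}\label{eq:P}
  \Pn(\dd y)=\frac1{C_n^\beta}\,\e^{-\frac n2|y|^2}w(y)\,\dd y .
\end{equation}
The measure $w(y)\dd y$ is homogeneous, of degree
\[
  d:=n+\beta\frac{n(n-1)}2\leq(1+\beta)n^2 .
\]
We quote only the two classical facts which set up the model.
\begin{itemize}
\item \emph{Well-posedness.} From each point of $\Db$, the equations
  \eqref{eq:DOU} and \eqref{eq:DBM} have a continuous strong solution, unique
  pathwise and in law, which lies in $D_n$ at all positive times. See
  \cite{RS} and \cite[Sec.~4.3]{AGZ}. The change of variables in the proof of
  Lemma \ref{le:Mehler} turns one equation into the other.
\item \emph{Reversibility.} For all $t\geq0$ and all measurable $f,g\geq0$,
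  \begin{equation}\label{eq:rev}
    \int g(y)\,\E[f(X^y_t)]\,\Pn(\dd y)=\int f(y)\,\E[g(X^y_t)]\,\Pn(\dd y).
  \end{equation}
  See \cite{CL} or \cite[Ch.~12]{EY}.
\end{itemize}

\subsection{Cutoff for all interaction strengths}

All our upper bounds come from the following estimate.

\begin{theorem}[Distance to equilibrium]\label{th:main}
  For all $n\geq1$, $x\in\Db$, and $t\geq1$,
  \begin{align}
    \log\bigl(1+\chi^2(\Law(X^x_t)\mid\Pn)\bigr)
    &\leq4n|x|^2\e^{-2t}+d\,\e^{-4t},\label{eq:chi}\\
    \Was(\Law(X^x_t),\Pn)
    &\leq|x|\e^{-t}+\sqrt{d/n}\;\e^{-2t}.\label{eq:W}
  \end{align}
\end{theorem}

\begin{corollary}[Upper bound from any initial condition]\label{co:upper}
  Let $x^n_0\in\Db$ for each $n$, and set
  \[
    \overline c_n:=
    \begin{cases}
      \log(\sqrt n|x^n_0|)\vee\frac12\log(n)
      &\text{if $\dist\in\{\TV,\Hel,\Kul,\chi^2\}$},\\
      \log(|x^n_0|)\vee\frac14\log(n)
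      &\text{if $\dist=\Was$}.
    \end{cases}
  \]
  If $t_n-\overline c_n\to+\infty$, in particular if
  $t_n\geq(1+\varepsilon)\overline c_n$ for some $\varepsilon>0$, then
  \[
    \lim_{n\to\infty}\dist(\Law(X^{x^n_0}_{t_n})\mid\Pn)=0 .
  \]
\end{corollary}

\begin{corollary}[Universal cutoff]\label{co:cutoff}
  Let $(a_n)_n$ be a sequence of positive numbers.
  \begin{itemize}
  \item If $\dist\in\{\TV,\Hel,\Kul,\chi^2\}$, assume
    $\inf_nn^{1/2}a_n>0$ and set $c_n:=\log(na_n)$.
  \item If $\dist=\Was$, assume $\inf_nn^{1/4}a_n>0$ and set
    $c_n:=\log(\sqrt n\,a_n)$.
  \end{itemize}
  Then, for positive times $t_n$,
  \[
    \lim_{n\to\infty}\ \sup_{x\in[-a_n,a_n]^n\cap\Db}
    \dist(\Law(X^x_{t_n})\mid\Pn)
    =\begin{cases}
      \max&\text{if $t_n-c_n\to-\infty$},\\
      0&\text{if $t_n-c_n\to+\infty$}.
    \end{cases}
  \]
  As $c_n\to\infty$, this applies to $t_n=(1\mp\varepsilon)c_n$ for every
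  $\varepsilon\in(0,1)$.
\end{corollary}

The proofs of these three statements are in Section \ref{se:cutoff}.

The corollaries contain the main result of \cite{BCL}, namely Theorem 1.7 and
Corollary 1.8 there, which concern $\TV$, $\Hel$, and $\Was$. The first has
the larger terms $\log(n)$ and $\frac12\log(n)$ in place of our
$\frac12\log(n)$ and $\frac14\log(n)$. The second makes the stronger
assumption $\inf_na_n>0$. For $\TV$, $\Hel$, $\Kul$, and $\chi^2$, our time
$\overline c_n$ is the one obtained in \cite[Th.~1.5]{BCL} for
$\beta\in\{1,2\}$ by means of a matrix model.

\subsection{Idea of the proof}

Driving two solutions with the same noise contracts their distance by
$\e^{-t}$. By reversibility, the Lipschitz constant of the logarithm of a
density with respect to $\Pn$ is contracted by the same factor. This seems to
say nothing about a Dirac mass. However, start the process from the density
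proportional to $\exp(n\e^t\langle z,y\rangle)$, which describes a cloud of
bounded width around the remote point $\e^tz$. At time $t$ the Lipschitz
constant has dropped to at most $n|z|$, whatever $t$ is. On the other hand, the
scaling which turns \eqref{eq:DOU} into \eqref{eq:DBM} shrinks the cloud to
the point $z$ as $t\to\infty$. Hence $Z^z_1$ has a density $h_z$ whose
logarithm is $n|z|$-Lipschitz. Since $Z^z_1$ lies within distance $|z|$ of
$Z^0_1\sim\Pn$, we get
\[
  1+\chi^2(\Law(Z^z_1)\mid\Pn)=\E[h_z(Z^z_1)]
  \leq\e^{n|z|^2}\E[h_z(Z^0_1)]=\e^{n|z|^2}.
\]
It only remains to undo the scaling.

\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{se:comments} compares the argument with earlier work. It is
  not used in the proofs.
\item Section \ref{se:exact} establishes the two lemmas on which everything
  rests.
\item Section \ref{se:cutoff} derives Theorem \ref{th:main} and its
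  corollaries.
\item Appendix \ref{ap:dist} checks \eqref{eq:chain}.
\end{itemize}

\section{Additional comments and open problems}\label{se:comments}

\subsection{About the results and proofs}

The contraction under a common noise is used in \cite{BCL} and \cite{CF} for
the Wasserstein distance. What differs is the material added to it in order to
reach total variation.
\begin{itemize}
\item In \cite{BCL}: the logarithmic Sobolev inequality for $\Pn$ and the
  entropy decay that it implies, an estimate of $C_n^\beta$ from the Selberg
  integral, a smoothed initial law, an order preserving merging coupling, and
  a martingale bound on the merging time.
\item In \cite{CF}: a regularization inequality between entropy and
  Wasserstein distance. Its usual proof differentiates along the semigroup and
  uses Bakry--\'Emery gradient bounds, and this has to be justified for a
  drift which blows up on $\partial D_n$.
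\item Here: a deterministic change of variables, and Lemma \ref{le:key}. The
  singularity of the drift plays no role there, and starting points on
  $\partial D_n$ need no separate treatment.
\end{itemize}
Coupling by reflection \cite{LR} and coupling by change of measure \cite{ATW}
are two other general ways to regularize. Both require solving a second
stochastic equation and analyzing it with It\^o or Girsanov calculus. In the
proof below, the only stochastic integrals have deterministic integrands.

Several ingredients are not ours. Lemma \ref{le:Mehler} is classical. The
observation that an almost surely contracting coupling controls the Lipschitz
constant of the logarithm of a density appears, for finite Markov chains, in
Caputo, M\"unch, and Salez \cite[Lem.~1]{CMS}, who trace it to earlier work of
M\"unch. The lower bound through the sum of the coordinates is that of
\cite{BCL}. The step that we have not seen elsewhere is the passage from
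exponential tilts to a pointwise initial condition, together with its use for
cutoff.

\subsection{Heat kernel and Bessel functions}

For $\beta\geq1$, the density of Lemma \ref{le:key} is a known special
function: $h_z(y)=\e^{-n|z|^2/2}J(\sqrt nz,\sqrt ny)$, where $J$ is the
multivariate Bessel function of type $A$ with multiplicity $\beta/2$, see
\cite{BF,Rosler98}. By the positivity theorem of R\"osler \cite{Rosler99},
$J(z,\cdot)$ is the Laplace transform of a probability measure carried by the
ball of radius $|z|$. The \emph{statement} of Lemma \ref{le:key} can thus be
read off from Dunkl theory. Our proof uses none of it.

Formula \eqref{eq:density} below and the bound
$h_z(y)\leq h_z(0)\e^{n|z||y|}$ show that the density of $X^x_t$ with respect
to $\Pn$ is bounded, for all $t>0$ and $x\in\Db$. This gives a direct answer
to the integrability question raised in \cite[Sec.~2.4]{BCL}.

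\subsection{Small initial conditions}

For $\beta\geq1$, the constants $\frac12$ and $\frac14$ in Corollary
\ref{co:upper} cannot be lowered. Indeed, by Section \ref{se:exact}, $X^0_t$
has the law of $\sqrt{1-\e^{-2t}}\,Y$ with $Y\sim\Pn$, and by
\eqref{eq:laplace} the variable $n|Y|^2$ has mean $d$ and variance $2d$. The
Chebyshev inequality and the triangle inequality in $L^2$ give respectively
\[
  \|\Law(X^0_t)-\Pn\|_{\TV}\geq1-\frac{16\,\e^{4t}}d
  \quad\text{and}\quad
  \Was(\Law(X^0_t),\Pn)\geq\frac12\sqrt{d/n}\;\e^{-2t},
\]
while $d\geq n^2/2$.

\subsection{Other potentials}

The method of \cite{CF} applies to a whole class of convex interactions. Ours
is narrower, since it needs $F$ to be homogeneous of degree $-1$. We do not
know a substitute for Lemma \ref{le:key} in models with no scaling, such as
the Dyson--Jacobi process. As in \cite{BCL}, the range $0<\beta<1$, where
particles collide, is left aside.

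\section{Exactly solvable aspects}\label{se:exact}

In this section $n$ is fixed. We drive all the solutions of \eqref{eq:DBM}
with the same $W$, and we abbreviate $Z^z:=Z^z_1$. For $t>0$, we set
\[
  s_t:=\sqrt{1-\e^{-2t}}
  \quad\text{and}\quad
  r_t:=\frac{\e^{-t}}{s_t}=\frac1{\sqrt{\e^{2t}-1}} .
\]

\begin{lemma}[Mehler formula and contraction]\label{le:Mehler}
  For all $t>0$ and $x,z,z'\in\Db$,
  \[
    X^x_t\overset{\mathrm{law}}{=}s_tZ^{r_tx},
    \qquad\text{and}\qquad
    |Z^z-Z^{z'}|\leq|z-z'|\quad\text{almost surely}.
  \]
\end{lemma}

\begin{proof}
  Put $u=r_t^2(\e^{2\tau}-1)$ and $Y_u=r_t\e^\tau X^x_\tau$ for $\tau\geq0$.
  Since $F$ is homogeneous of degree $-1$,
  \[
    \dd Y_u
    =\sqrt{\frac2n}\,r_t\e^\tau\dd B_\tau+r_t^2\e^{2\tau}F(Y_u)\,\dd\tau
    =\frac1{\sqrt n}\,\dd W'_u+\frac12F(Y_u)\,\dd u ,
  \]
  where $W'_u=\sqrt2\,r_t\int_0^\tau\e^\sigma\dd B_\sigma$ is a standard
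  Brownian motion in the time $u$. So $Y$ solves \eqref{eq:DBM} from $r_tx$.
  The time $\tau=t$ corresponds to $u=1$, and $Y_1=X^x_t/s_t$.

  Next, for $y,y'\in D_n$,
  \[
    \langle y-y',F(y)-F(y')\rangle
    =-\frac\beta n\sum_{i<j}
    \frac{\bigl((y_j-y_i)-(y'_j-y'_i)\bigr)^2}{(y_j-y_i)(y'_j-y'_i)}\leq0 ,
  \]
  the left side being zero if $\beta=0$. The noise cancels in
  $Z^z_u-Z^{z'}_u$. Thus $u\mapsto|Z^z_u-Z^{z'}_u|^2$ is continuous on
  $[0,\infty)$ and has a non-positive derivative on $(0,\infty)$.
\end{proof}

\begin{lemma}[Log-Lipschitz density]\label{le:key}
  For all $z\in\Db$, the law of $Z^z$ has a density $h_z$ with respect to
  $\Pn$ such that
  \begin{equation}\label{eq:loglip}
    h_z(y)\leq\e^{n|z||y-y'|}\,h_z(y')\qquad\text{for all $y,y'\in\Db$}.
  \end{equation}
  In particular $h_0=1$, that is, $Z^0\sim\Pn$.
\end{lemma}

\begin{proof}
  \emph{Tilting.} For $t>0$, let
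  \[
    f_t(y):=\kappa_t\exp\Bigl(\frac{n\langle z,y\rangle}{r_t}\Bigr)
    \quad\text{and}\quad
    g_t(y):=\E[f_t(X^y_t)]=\E[f_t(s_tZ^{r_ty})],
  \]
  where $\kappa_t$ is chosen so that $\int f_t\,\dd\Pn=1$. Then
  $\int g_t\,\dd\Pn=1$ by \eqref{eq:rev}. Lemma \ref{le:Mehler} gives
  $|s_tZ^{r_ty}-s_tZ^{r_ty'}|\leq r_t|y-y'|$, so that almost surely
  \[
    f_t(s_tZ^{r_ty})\leq\e^{n|z||y-y'|}f_t(s_tZ^{r_ty'}).
  \]
  Taking expectations, we see that every $g_t$ satisfies \eqref{eq:loglip}.

  \emph{Scaling.} Let $\rho_t$ be the image of $f_t\Pn$ by $y\mapsto r_ty$.
  Completing the square and using the homogeneity of $w$, we find
  \[
    \rho_t(\dd v)\propto\exp\Bigl(-\frac{n|v-z|^2}{2r_t^2}\Bigr)w(v)\,\dd v .
  \]
  As $t\to\infty$ we have $r_t\to0$, and therefore $\rho_t\to\delta_z$ weakly.
  Indeed, for $\eta>0$, the right side gives mass $O(\e^{-2n\eta^2/r_t^2})$ to
  $\{|v-z|>2\eta\}$, and mass at least a positive constant times
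  $\e^{-n\eta^2/(2r_t^2)}$ to the ball $\{|v-z|<\eta\}$, which meets the open
  set $D_n$. Now let $\varphi:\R^n\to[0,1]$ be $1$-Lipschitz. By
  \eqref{eq:rev} and Lemma \ref{le:Mehler},
  \begin{equation}\label{eq:weak}
    \int\varphi\,g_t\,\dd\Pn
    =\int\E[\varphi(X^y_t)]f_t(y)\,\Pn(\dd y)
    =\int\E[\varphi(s_tZ^v)]\,\rho_t(\dd v)
    \underset{t\to\infty}{\longrightarrow}\E[\varphi(Z^z)],
  \end{equation}
  because $|\varphi(s_tZ^v)-\varphi(s_tZ^z)|\leq|v-z|\wedge1$ and $s_t\to1$.

  \emph{Limit.} Integrating \eqref{eq:loglip} for $g_t$ gives
  \[
    g_t(0)\int\e^{-n|z||y|}\,\Pn(\dd y)\leq1\leq
    g_t(0)\int\e^{n|z||y|}\,\Pn(\dd y).
  \]
  The functions $\log g_t$ are thus uniformly Lipschitz and uniformly bounded
  at $0$. By the Arzel\`a--Ascoli theorem, $g_t$ converges pointwise along a
  sequence $t\to\infty$, and the limit $h_z$ satisfies \eqref{eq:loglip}. The
  convergence is dominated by a multiple of $\e^{n|z||y|}$. Hence
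  \eqref{eq:weak} yields $\int\varphi h_z\,\dd\Pn=\E[\varphi(Z^z)]$ for all
  $\varphi$ as above, which means that $\Law(Z^z)=h_z\Pn$.
\end{proof}

\section{Cutoff phenomenon for the DOU}\label{se:cutoff}

\subsection{Proof of Theorem \ref{th:main}}

Fix $x\in\Db$ and $t>0$, and write $q=\e^{-2t}$, $s=s_t=\sqrt{1-q}$, and
$z=r_tx$. Then $X^x_t$ has the law of $sZ^z$. Since $w(y)\dd y$ is homogeneous
of degree $d$, a dilation of the variable in \eqref{eq:P} shows that
\begin{equation}\label{eq:laplace}
  \int\e^{-\lambda\frac n2|y|^2}\,\Pn(\dd y)=(1+\lambda)^{-d/2},
  \qquad\lambda>-1,
\end{equation}
and that the density $p$ of $sZ^z$ with respect to $\Pn$ is given by
\begin{equation}\label{eq:density}
  p(sy)=s^{-d}\,\e^{-q\frac n2|y|^2}\,h_z(y).
\end{equation}

\emph{Wasserstein.} Differentiating \eqref{eq:laplace} at $\lambda=0$ gives
$\E[|Z^0|^2]=d/n$. As $Z^0\sim\Pn$, the bound \eqref{eq:W} follows from
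\[
  |sZ^z-Z^0|\leq s|z|+(1-s)|Z^0|\leq\e^{-t}|x|+q|Z^0| .
\]

\emph{Chi-square.} By \eqref{eq:loglip} and $|Z^z-Z^0|\leq|z|$, we have for
all $k\geq1$
\[
  \int h_z^{k+1}\,\dd\Pn=\E[h_z(Z^z)^k]
  \leq\e^{kn|z|^2}\,\E[h_z(Z^0)^k]=\e^{kn|z|^2}\int h_z^k\,\dd\Pn .
\]
The cases $k=1,2,3$ give $\int h_z^4\,\dd\Pn\leq\e^{6n|z|^2}$. By
\eqref{eq:density}, the Cauchy--Schwarz inequality, and \eqref{eq:laplace},
\begin{align*}
  1+\chi^2(\Law(X^x_t)\mid\Pn)=\E[p(sZ^z)]
  &=s^{-d}\int h_z(y)^2\,\e^{-q\frac n2|y|^2}\,\Pn(\dd y)\\
  &\leq\e^{3n|z|^2}\bigl((1-q)^2(1+2q)\bigr)^{-d/4}
  \leq\e^{3n|z|^2}(1-3q^2)^{-d/4}.
\end{align*}
If $t\geq1$ then $q\leq\frac14$, so that $3|z|^2=3q|x|^2/(1-q)\leq4q|x|^2$ and
$-\log(1-3q^2)\leq4q^2$. This proves \eqref{eq:chi}.\qed

\subsection{Proof of Corollary \ref{co:upper}}

Put $b_n=t_n-\overline c_n$. Since $d\leq(1+\beta)n^2$, the right sides of
\eqref{eq:chi} and \eqref{eq:W} at $(x,t)=(x^n_0,t_n)$, each with its own
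$\overline c_n$, are at most
\begin{equation}\label{eq:window}
  4\e^{-2b_n}+(1+\beta)\e^{-4b_n}
  \qquad\text{and}\qquad
  \e^{-b_n}+\sqrt{1+\beta}\,\e^{-2b_n}.
\end{equation}
Both tend to $0$. This settles $\chi^2$ and $\Was$, and \eqref{eq:chain} gives
the other three cases.\qed

\subsection{Proof of Corollary \ref{co:cutoff}}

\emph{Upper bound.} Every point $x^n_0$ of the cube satisfies
$|x^n_0|\leq\sqrt n\,a_n$. By the assumption on $a_n$, we then have
$\overline c_n\leq c_n+K$ for a constant $K$ which depends neither on $n$ nor
on $x^n_0$. So the bounds \eqref{eq:window} tend to $0$ uniformly over the
cube when $t_n-c_n\to+\infty$.

\emph{Lower bound.} Take $x=(a_n,\ldots,a_n)\in\Db$ and let
$\pi(y)=y_1+\cdots+y_n$. Since $\pi\circ F=0$, adding up the coordinates of
\eqref{eq:DOU} gives
\[
  \pi(X^x_t)=\e^{-t}\pi(x)+\sqrt{\frac2n}\int_0^t\e^{\tau-t}\,\dd\pi(B_\tau)
  \sim\mathcal{N}(m,s_t^2),\qquad m:=na_n\e^{-t}.
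\]
The same computation from the origin, where $X^0_t$ has the law of $s_tZ^0$,
shows that $\pi$ has law $\mathcal{N}(0,1)$ under $\Pn$. We apply the
Chebyshev inequality to the event $\{\pi>m/2\}$, and we compare the means of
the $\sqrt n$-Lipschitz function $\pi$. This gives
\[
  \|\Law(X^x_t)-\Pn\|_{\TV}\geq1-\frac8{m^2}
  \qquad\text{and}\qquad
  \Was(\Law(X^x_t),\Pn)\geq\frac m{\sqrt n}.
\]
At $t=t_n$, the first bound tends to $1$ if $t_n-\log(na_n)\to-\infty$, and
the second tends to $+\infty$ if $t_n-\log(\sqrt n\,a_n)\to-\infty$. Finally,
by \eqref{eq:chain}, $\TV\to1$ forces $\Hel\to1$, $\Kul\to\infty$, and
$\chi^2\to\infty$.\qed

\appendix

\section{Distances and divergences}\label{ap:dist}

We prove \eqref{eq:chain}. Let $\nu=p\mu$ and
$A=\int\sqrt p\,\dd\mu=1-\Hel^2(\nu,\mu)$. By the Cauchy--Schwarz inequality,
\[
  2\|\nu-\mu\|_{\TV}=\int|\sqrt p-1|(\sqrt p+1)\,\dd\mu
  \leq\sqrt{(2-2A)(2+2A)},
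\]
so that $A^2\leq1-\TV^2$. This is the first inequality. The other two are the
Jensen inequality under $\nu$:
\[
  -2\log A=-2\log\int p^{-1/2}\,\dd\nu
  \leq\int\log p\,\dd\nu\leq\log\int p\,\dd\nu .
\]

\end{document}
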